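\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[A short proof of Alpern's Lemma for $\R^d$ actions]
{Stepped Surfaces and a Short Proof of Alpern's Lemma for $\R^d$ actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kra, Quas and \c Sahin proved that $d+1$ rectangles are enough to tile,
measurably, the orbits of every free, probability measure preserving $\R^d$
action. We give a short proof that rests on two telescoping sums. The first
turns any stepped surface in $\Z^{d+1}$ into a tiling of $\R^d$ by a cube and
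$d$ slabs. The second attaches a stepped surface to almost every orbit. The
argument also applies to the tiles of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Ambrose and Kakutani \cite{AK}, the orbits of a free measure
preserving flow can be cut measurably into intervals. Rudolph's Two Step Coding
Theorem \cite{R1} says that two rationally independent lengths are enough. The
discrete counterpart is Alpern's multiple tower version of the Rohlin Lemma
\cite{Alpern}, which Prikhodko \cite{Prikhodko} and \c Sahin \cite{Sahin}
extended to $\Z^d$ actions.

For $\R^d$ actions, Rudolph \cite{R2} tiled orbits with $2^d$ rectangles (see
also \cite[Section 7]{Slutsky}). Kra, Quas and \c Sahin \cite{KQS} lowered the
number to $d+1$, and showed that this is optimal for $d=2$. Their proof of the
upper bound starts from the periodic notched cube tiling of Stein \cite{Stein}.
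They determine how the faces of its tiles meet, use this to slide large patches
inside collars, and then assemble the tiling of an orbit by induction over a
sequence of Rohlin towers.

In this paper we reprove the upper bound without constructing, moving or gluing
any patch. The tiling of a whole orbit is given at once by a formula. The only
substantial result that we quote is the Rohlin Lemma for $\R^d$, which is also
used in \cite{KQS}.

\subsection{Tiling orbits by a cube and $d$ slabs}

Let $\CT$ be a finite set of half-open rectangles in $\R^d$. We write $Y_\CT$
for the space of partitions of $\R^d$ into translates of members of $\CT$, on
which $\R^d$ acts by $S_uy=y-u$. Its Borel structure is generated by the sets
$\{y\colon p+\tau\in y\text{ for some }p\in A\}$, with $\tau\in\CT$ and
$A\subset\R^d$ Borel.

An \emph{action} is a jointly Borel, measure preserving action
$T=\{T_u\}_{u\in\R^d}$ on a standard probability space $(X,\mu)$. Ergodicity is
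not assumed. As in \cite{KQS}, the action is \emph{$\CT$-tileable} if there is a
measurable map $\Phi$ from an invariant set of full measure to $Y_\CT$ such that
$\Phi\circ T_u=S_u\circ\Phi$ for all $u$.

We prove Theorem 1.1 of \cite{KQS} in the following form:

\begin{thm}\label{thm:main}
Let $d\ge1$ and let $\alpha_1,\dots,\alpha_d>0$ be such that
$1,\alpha_1,\dots,\alpha_d$ are rationally independent. Let $\CT$ consist of
$d+1$ rectangles: the unit cube and, for $1\le i\le d$, the slab whose $i$th
side is $\alpha_i$ and whose other sides are $1$. Then every free $\R^d$ action
is $\CT$-tileable.
\end{thm}

These tiles differ from the ones in \cite{KQS}, and they can be taken as close
to the unit cube as we wish. Nothing is lost by the change: in
Section~\ref{sec:original} we check that the same proof covers the original
tiles.

\subsection{Outline of the proof and its sources}

The group $\Gamma$ generated by $\Z^d$ and $(\alpha_1,\dots,\alpha_d)$ is a
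dense copy of $\Z^{d+1}$ in $\R^d$. In Section~\ref{subsec:stepped} we show that
every nonempty proper subset of $\Gamma$ that is closed upwards, for a suitable
product order, determines a $\CT$-tiling. This imitates the classical
correspondence between stacks of cubes and lozenge tilings \cite{Thurston}, with
rectangles in place of lozenges. Stepped surfaces and flips in any dimension are
treated, as formal sums of faces, by Berth\'e and Fernique \cite{BF}.

The benefit is that \emph{any} nonempty subset of $\Gamma$ generates a tiling,
provided only that its upward closure is not everything. In
Section~\ref{subsec:rounding} we find such a subset on each orbit by rounding
the coordinates of Rohlin towers to $\Gamma$. The use of summable corrections
along a sequence of towers goes back to Rudolph \cite{R1,R2}, and rounding a
cocycle into a dense subgroup is a known device (see \cite{BS} for the case of
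the odometer). What we add is a bound on the rounding that keeps the upward
closure proper. The two parts are combined in Section~\ref{subsec:proof}.

\section{Stepped Tilings and the Proof of Theorem~\ref{thm:main}}

Fix $\alpha=(\alpha_1,\dots,\alpha_d)$ as in the theorem. Let $e_1,\dots,e_d$ be
the standard basis of $\R^d$, and set
\[
e_0=-\alpha,\qquad \Gamma=\sum_{i=0}^d\Z e_i,\qquad
P=\sum_{i=0}^d\Z_{\ge0}\,e_i .
\]
By rational independence, $e_0,\dots,e_d$ is a $\Z$-basis of $\Gamma$, and
$\Gamma$ is dense in $\R^d$ (Kronecker's theorem).

\subsection{The tiling of a stepped set}\label{subsec:stepped}

Let $Q=[0,1)^d$. We place the tiles of $\CT$ as follows: $\tau_0=Q+\alpha$ and
\[
\tau_i=\prod_{j<i}[\alpha_j,\alpha_j+1)\times[0,\alpha_i)\times[0,1)^{d-i}
\qquad\text{for }1\le i\le d.
\]

\begin{definition}
A \emph{stepped set} is a nonempty proper subset $V$ of a coset of $\Gamma$ such
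that $V+P=V$. For such a set, let $y_V$ be the family of tiles
\[
p+\tau_i,\qquad\text{where }0\le i\le d\text{ and }p\in V\setminus(V+e_i).
\]
\end{definition}

Viewing $V$ as a stack of cubes in $\Z^{d+1}$, there is one tile for each
exposed face. Clearly $y_{V-u}=S_uy_V$ for all $u\in\R^d$.

\begin{prop}\label{prop:stepped}
If $V$ is a stepped set, then $y_V$ is a partition of $\R^d$.
\end{prop}

All of the geometry needed for the proof is in one identity (see
Figure~\ref{fig:flip}):

\begin{lem}[Flip Identity]\label{lem:flip}
$\sum_{i=0}^d\one_{\tau_i}=\sum_{i=0}^d\one_{\tau_i+e_i}$.
\end{lem}

\begin{proof}
Let $Q_i=Q+(\alpha_1,\dots,\alpha_i,0,\dots,0)$. Cutting the interval
$[0,1+\alpha_i)$ either at $\alpha_i$ or at $1$ shows that
$\tau_i\sqcup Q_i=Q_{i-1}\sqcup(\tau_i+e_i)$ for $1\le i\le d$. Add the
corresponding identities between indicator functions, and note that
$Q_d=\tau_0$ and $Q_0=\tau_0+e_0$.
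\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.1]
\draw[fill=black!10] (0.62,0.41) rectangle (1.62,1.41);
\draw (0,0) rectangle (0.62,1);
\draw (0.62,0) rectangle (1.62,0.41);
\node at (1.12,0.91) {$\tau_0$};
\node at (0.31,0.5) {$\tau_1$};
\node at (1.12,0.2) {$\tau_2$};
\node at (2.05,0.6) {$=$};
\begin{scope}[xshift=2.5cm]
\draw[fill=black!10] (0,0) rectangle (1,1);
\draw (1,0) rectangle (1.62,1);
\draw (0.62,1) rectangle (1.62,1.41);
\node at (0.5,0.5) {\footnotesize$\tau_0+e_0$};
\node at (1.31,0.5) {\footnotesize$\tau_1+e_1$};
\node at (1.12,1.2) {\footnotesize$\tau_2+e_2$};
\end{scope}
\end{tikzpicture}
\caption{The Flip Identity for $d=2$}\label{fig:flip}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:stepped}]
After a translation we may assume that $V\subset\Gamma$. The group $\Gamma$ is
the disjoint union of the grids $G_k=ke_0+\Z^d$, $k\in\Z$. Put $V_k=V\cap G_k$.
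For a subset $A$ of a grid and a bounded set $\tau$, write $[A,\tau]$ for the
locally finite sum $\sum_{p\in A}\one_{p+\tau}$.

We have $V_{k-1}+e_0\subset V_k$, and $V_k+e_i\subset V_k$ for $i\ge1$. Hence
the indicator functions of the tiles $p+\tau_i$ of $y_V$ with $p\in G_k$ add up
to
\[
[V_k,\tau_0]-[V_{k-1},\tau_0+e_0]
+\sum_{i=1}^d\bigl([V_k,\tau_i]-[V_k,\tau_i+e_i]\bigr).
\]
By the Flip Identity and $\tau_0+e_0=Q$, this equals $[V_k,Q]-[V_{k-1},Q]$. The
sum over $k$ telescopes, so it suffices to show that for each $z\in\R^d$, the
value $[V_k,Q](z)$ is $1$ for all large positive $k$ and $0$ for all large
negative $k$.

This value is $\one_V(p_k)$, where $p_k$ is the unique point of $G_k$ with
$z\in p_k+Q$. The points $p_k$ are bounded, so $p_k=ke_0+m_k$ with $m_k\in\Z^d$
and $m_k=k\alpha+O(1)$. Thus all $d+1$ coefficients of $p_k$ in the basis
$e_0,\dots,e_d$ tend to $\pm\infty$ as $k\to\pm\infty$. Choose $q\in V$ and
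$q'\in\Gamma\setminus V$. For large positive $k$ we have $p_k\in q+P$, and so
$p_k\in V$. For large negative $k$ we have $q'\in p_k+P$, and so $p_k\notin V$.
\end{proof}

\subsection{Rounding an orbit to $\Gamma$}\label{subsec:rounding}

Fix a free action $T$ on $(X,\mu)$. We move each point $x$ along its orbit by a
vector $s(x)$, so that the moved points of an orbit differ by elements of
$\Gamma$ and generate a stepped set.

\begin{prop}\label{prop:round}
There are a Borel map $s\colon X\to\R^d$ and a Borel set $X_1$ of full measure
such that for every $x\in X_1$, the function
\[
c_x(u)=u+s(T_ux)-s(x),\qquad u\in\R^d,
\]
takes its values in $\Gamma$, and $c_x(\R^d)+P\ne\Gamma$.
\end{prop}

Define the \emph{height} $h\colon\Gamma\to\Z$ by
$h(\sum_i n_ie_i)=\sum_i n_i$. Choose a norm on $\R^d$ with $\|e_i\|\le1$ for
$0\le i\le d$, so that
\begin{equation}\label{eq:cone}
\|\gamma\|\le|h(\gamma)|\qquad\text{for all }\gamma\in-P.
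\end{equation}
The proof of the proposition uses two lemmas. The first says that rounding to
any given precision can be done at bounded height.

\begin{lem}\label{lem:round}
For every $\epsilon>0$ there is a Borel map $r\colon\R^d\to\Gamma$ such that
$\|r(w)-w\|<\epsilon$ for all $w$ and $h\circ r$ is bounded.
\end{lem}

\begin{proof}
The group $\Lambda=\ker h$ contains the vectors $e_i+\alpha$, $1\le i\le d$,
whose determinant is $1+\sum_j\alpha_j\ne0$. Hence $\R^d$ is covered by the
$\Lambda$-translates of a compact set. Cover this set by finitely many open
$\epsilon$-balls with centers in $\Gamma$, and let $F$ be the set of centers.
Enumerate $F+\Lambda$ and let $r(w)$ be its first element at distance less than
$\epsilon$ from $w$. Then $h\circ r$ takes values in the finite set $h(F)$.
\end{proof}

The second comes from Lind's Rohlin Lemma \cite{Lind} (see also
\cite[Section 6]{Slutsky}), which states the following for a free action. Given
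a cube $D\subset\R^d$ and $\delta>0$, there is a Borel set $B\subset X$ such that
$(w,b)\mapsto T_wb$ is injective on $D\times B$ and its image, the
\emph{tower}, has measure greater than $1-\delta$. On the tower, $\mu$ is the
product of Lebesgue measure on $D$ and a measure on $B$.

\begin{lem}\label{lem:tower}
For all $R,\epsilon>0$ there are a Borel map $v\colon X\to\R^d$ and a Borel set
$E$ with $\mu(E)>1-\epsilon$ such that $v(T_ux)=v(x)+u$ whenever $x\in E$ and
$\|u\|\le R$.
\end{lem}

\begin{proof}
Set $v(T_wb)=w$ on a tower and $v=0$ elsewhere. Let $E$ consist of the points
$T_wb$ of the tower for which $w$ is at distance more than $R$ from
$\partial D$. If $D$ is large and $\delta$ is small, then $\mu(E)>1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
For $n\ge1$, let $r_n$ be given by Lemma~\ref{lem:round} with
$\epsilon=2^{-n}$. Let $K_n\ge1$ be a bound for $|h\circ r_n|$, and put
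$H_n=2(K_1+\dots+K_n)$. Let $v_n$ and $E_n$ be given by Lemma~\ref{lem:tower}
with $R=H_{n+1}+2$ and $\epsilon=2^{-n}$, and put $v_0=0$. Define
\[
w_n=v_n-v_{n-1},\qquad \gamma_n=r_n\circ w_n,\qquad
s=\sum_{n\ge1}(\gamma_n-w_n).
\]
The series converges everywhere and $\|s\|\le1$. By the Borel--Cantelli Lemma,
$X_1=\liminf E_n$ has full measure. Fix $x\in X_1$, and fix $M\ge1$ such that
$x\in E_n$ for all $n\ge M$.

Given $u\in\R^d$, let $N\ge M$ be the least index with $\|u\|\le H_{N+1}+2$.
Then $v_n(T_ux)=v_n(x)+u$ for all $n\ge N$. Consequently $w_n$ and $\gamma_n$
take the same values at $T_ux$ as at $x$ for $n>N$, while
\[
\sum_{n=1}^N\bigl(w_n(T_ux)-w_n(x)\bigr)=v_N(T_ux)-v_N(x)=u.
\]
It follows that
\[
c_x(u)=\sum_{n=1}^N\bigl(\gamma_n(T_ux)-\gamma_n(x)\bigr)\in\Gamma
\qquad\text{and}\qquad |h(c_x(u))|\le H_N .
\]
If $N>M$, then minimality of $N$ gives $\|c_x(u)\|\ge\|u\|-2>H_N$, and so
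$c_x(u)\notin-P$ by \eqref{eq:cone}. Therefore every value of $c_x$ that lies in
$-P$ has height at least $-H_M$.

Now take $q\in-P$ with $h(q)<-H_M$. All elements of $q-P$ lie in $-P$ and have
height less than $-H_M$, so none of them is a value of $c_x$. That is,
$q\notin c_x(\R^d)+P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Let $s$ and $X_1$ be as in Proposition~\ref{prop:round}. For $x\in X$, let
$C(x)$ be the set of values that the map $u\mapsto u+s(T_ux)$ takes on a set of
positive Lebesgue measure. (The other values are discarded only to make
measurability evident.) Put
\[
V(x)=C(x)+P .
\]
Then $V(T_ux)=V(x)-u$ for all $x$ and $u$, so the set $X_0$ of points $x$ for
which $V(x)$ is a stepped set is invariant.

If $x\in X_1$, then $C(x)\subset s(x)+c_x(\R^d)\subset s(x)+\Gamma$. The set
$C(x)$ is nonempty because $\Gamma$ is countable, and $V(x)\ne s(x)+\Gamma$ by
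Proposition~\ref{prop:round}. Thus $X_0\supset X_1$, and $X_0$ has full measure.
By Proposition~\ref{prop:stepped},
\[
\Phi(x)=y_{V(x)}
\]
defines a map $X_0\to Y_\CT$, and it satisfies $\Phi\circ T_u=S_u\circ\Phi$.

Finally, for $x\in X_1$ every tile of $\Phi(x)$ has the form
$s(x)+\gamma+\tau_i$ with $\gamma\in\Gamma$. Whether a given such tile is
present is a countable Boolean combination of the conditions
$s(x)+\gamma'\in C(x)$, $\gamma'\in\Gamma$. Each of these says that
$\{u\colon c_x(u)=\gamma'\}$ has positive Lebesgue measure, which is a Borel
condition on $x$ by Fubini's theorem. Hence $\Phi$ is measurable. \qed

\section{The tiles of Kra, Quas and \c Sahin}\label{sec:original}

The proof above uses only two facts about the bounded sets $\tau_i$: they
satisfy the Flip Identity, and $Q=\tau_0+e_0$ is a fundamental domain for
$\Z^d$. This is enough to recover the tiles of \cite{KQS}, under the same
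arithmetic condition as in that paper.

\begin{cor}
Suppose that $0<a<1$ is not algebraic of degree at most $d$, and let $b=1-a$.
Every free $\R^d$ action is tileable by the rectangles
\[
\rho_0=[b,1)^d,\qquad
\rho_i=[b,1)^{i-1}\times[0,b)\times[0,1)^{d-i}\quad(1\le i\le d).
\]
\end{cor}

\begin{proof}
Let $f_0=(-b,\dots,-b)$, and for $i\ge1$ let $f_i=(-b,\dots,-b,a,0,\dots,0)$,
with $a$ in position $i$. The sets $\rho_i$ partition $[0,1)^d$ according to the
first coordinate, if any, that is less than $b$. The sets $\rho_i+f_i$ partition
it according to the first coordinate, if any, that is at least $a$. Hence
$\sum_i\one_{\rho_i}=\sum_i\one_{\rho_i+f_i}$.

The vectors $f_1,\dots,f_d$ form a triangular matrix with diagonal entries $a$,
so $\rho_0+f_0=[0,a)^d$ is a fundamental domain for the lattice they generate.
Summing a geometric series in each coordinate gives
$f_0=-\sum_{i=1}^d\alpha_if_i$, where $\alpha_i=b\,a^{i-1-d}>0$. The numbers
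$a^d,a^d\alpha_1,\dots,a^d\alpha_d$ have the same rational span as
$1,a,\dots,a^d$, so $1,\alpha_1,\dots,\alpha_d$ are rationally independent.

Let $L$ be the linear map with $Lf_i=e_i$ for $i\ge1$. Then $Lf_0=e_0$, and the
sets $\tau_i=L\rho_i$ have the two properties stated above. Tile the orbits of
the action $u\mapsto T_{L^{-1}u}$ by these sets, and apply $L^{-1}$ to the
resulting tilings.
\end{proof}

\end{document}
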